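\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amscd}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\lm}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\mo}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\w}{\omega}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\ox}{\mathcal{O}_X}
\newcommand{\oy}{\mathcal{O}_Y}
\newcommand{\done}{\hfill$\Box$\par\vspace{2mm}}
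\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\begin{center}
\LARGE \textbf{Non-commutative Mori contractions from a single fibre}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Chan and Nyman's contraction theorem for rational curves of self-intersection zero on a non-commutative smooth proper surface. Exactness of the inverse image functor is proved directly, by a descending induction driven by the non-split self-extension of the given curve. Base point freedom, the main step of the original proof, becomes an immediate consequence. We use neither semicontinuity nor generic flatness, and two of the six sets of axioms for a surface turn out to be unnecessary.
\end{abstract}

We fix an algebraically closed field $k$, of any characteristic. Schemes, categories and functors are all over $k$.

\section{Introduction}

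Artin's conjecture [A] predicts, roughly, that a non-commutative surface is either finite over its centre or birationally ruled. It is therefore of interest to be able to produce rulings. On a commutative smooth projective surface, Mori theory does this: an extremal curve $C$ with $K.C<0$ and $C^2=0$ is a fibre of a morphism to a curve [KM, theorem~1.28].

Chan and Nyman [CN] found a non-commutative version of this contraction. Their surface $Y$ is a Grothendieck category $\Mod Y$ with a distinguished object $\oy$, and a curve is a quotient $M$ of $\oy$. A morphism $f:Y \lm X$ is a functor $f^*:\Mod X \lm \Mod Y$ together with a right adjoint $f_*$. They take $X$ to be a component of Artin and Zhang's Hilbert scheme [AZ01], and $f^*$ to be the Fourier-Mukai transform whose kernel is the universal quotient. We will prove their main theorem [CN, theorem~1.2] in the precise form below, which includes the description of $X$ and $f$ given in [CN, corollary~9.7, theorem~10.2]. All the terms are defined in sections~\ref{sback}--\ref{sfm}.

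\begin{thm} \label{tmain}
Let $M$ be a 1-critical $K$-non-effective rational curve with $M^2=0$ on a non-commutative smooth proper surface $Y$. Assume that $M.P \geq 0$ whenever $P$ is a zero-dimensional simple quotient of $M$.
\begin{enumerate}
\item The scheme $\Hilb \oy$ is smooth at the point $p$ defined by $M$, and its irreducible component $X$ through $p$ is a projective curve.
\item Let $\calm$ be the universal quotient over $X$. The functor $f^* = \pi_*(\calm \otimes_X -)$ is exact, preserves noetherian objects and has a right adjoint. It thus defines a morphism $f:Y \lm X$. For every closed point $x$, the module $f^*k(x)$ is the fibre $\calm_x$; in particular $f^*k(p) = M$.
\item The family $\calm$ is base point free. In fact, for any noetherian $Y$-module $N$, we have $\Hom(\calm_x,N) = 0$ for all but finitely many closed points $x \in X$.
\end{enumerate}
\end{thm}

The only earlier proof we know is the one in [CN]; the version for orders in [CC, theorem~2.2] is deduced from it. That proof establishes iii) first, by comparing $M$ with the generic member of $\calm$. It needs semicontinuity of Ext, constancy of intersection numbers and generic purity [CN, sections~5, 6], followed by a descent on $h^0$ of a hypothetical base point [CN, theorem~10.2]. Passing from iii) to ii) then takes Serre's theorems on $Y \times X$, which are derived from generic flatness, and a study of the simple quotients of $R^1\pi_*$ [CN, sections~2, 7].

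We prove ii) directly, and compute no Ext group involving a fibre other than $M$. Put $F_n = f^*\ox(np)$. There are exact sequences
$$ 0 \lm F_{n-1} \lm F_n \xrightarrow{\ r_n\ } M, $$
and the problem is to show that every $r_n$ is surjective. If $r_{n+1}$ is surjective, then $F_{n+1}$ is an extension of $M$ by $F_n$, and $r_n$ carries its class to a generator of $\Ext^1(M,M) \simeq k$. Given the vanishing of $\Ext^2(M,F_n)$, which we carry along in the induction, the cokernel $Q$ of $r_n$ must have $\Ext^1(M,Q) = 0$. The hypothesis on points shows that no non-zero quotient of $M$ has this property.

This argument occupies section~\ref{scon}. It needs two preparations, for which we also give short direct proofs: a form of Serre vanishing to start the induction (section~\ref{sfm}), and part i) of the theorem (section~\ref{scurves}). No result of [CN] is assumed. From [AZ01] we need only the definition of base change, the existence of the Hilbert scheme being one of the axioms on $Y$. The axioms called ``classical cohomology'' and ``no shrunken flat deformations'', both of which enter the original proof, are not used.

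Several ingredients are borrowed. The construction of $X$ and $f^*$, and the computation in proposition~\ref{pext}, are Chan and Nyman's. So is the use of the sequence (\ref{esix}) to study $R^1\pi_*$ inductively [CN, proposition~7.3]. The self-extension of $M$, the push-out diagram of section~\ref{scon} and the linear independence behind iii) appear in [CN, propositions~19.1, 19.2], where they serve to study a contraction that has already been built. What is new here is that the self-extension suffices to build it. Lemma~\ref{llift} is the classical lifting argument for Grothendieck's Quot scheme (see [FGA, section~6.4]), specialised to one parameter. We do not discuss the results of [CN] on non-commutative $\mathbb{P}^1$-bundles.

\vspace{2mm}
\textbf{Notation:} Hom and Ext groups are taken in $\Mod Y$. For a commutative scheme $X$, we write $\Mod X$ for the category of quasi-coherent sheaves. We put $R_n = k[t]/(t^n)$ for $n \geq 1$. Each section begins by saying what is assumed of $Y$.

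\section{Background on flat families} \label{sback}

In this section, $Y$ is any {\em quasi-scheme}, that is, a $k$-linear Grothendieck category $\Mod Y$. Its objects are called {\em $Y$-modules}, and the noetherian ones form the subcategory $\mo Y$. We recall the language of base change from [AZ01, sections~B, C].

Let $R$ be a commutative $k$-algebra. An {\em $R$-object} is a $Y$-module $\caln$ with a $k$-algebra map $R \lm \End \caln$. One defines $\caln \otimes_R -$ to be the right exact functor on $R$-modules which commutes with direct sums and sends $R$ to $\caln$. It commutes with direct limits, and $\caln$ is called {\em flat} if it is exact. Free resolutions of an $R$-module $L$ define objects $\Tor^R_i(\caln,L)$. As direct sums in $\Mod Y$ are exact, these have long exact sequences in both variables.

\begin{lemma} \label{lflat}
\begin{enumerate}
\item Let $0 \lm \calg \lm \cale \lm \calm \lm 0$ be an exact sequence of $R$-objects with $\cale,\calm$ flat. Then $\calg$ is flat, and the sequence stays exact on tensoring with any $R$-module.
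\item An $R_n$-object $\caln$ is flat if and only if the kernel of $t$ on $\caln$ is $t^{n-1}\caln$. In that case, this kernel is isomorphic to $\caln/t\caln$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} Part i) follows from the long exact Tor sequence. For ii), the periodic free resolution of $k$ gives $\Tor_1^{R_n}(\caln,k) = (\ker t)/t^{n-1}\caln$, and every $R_n$-module has a finite filtration whose factors are direct sums of copies of $k$. For the last claim, tensor $\caln$ with the inclusion $k \simeq t^{n-1}R_n \subseteq R_n$. \done

Let $X$ be a separated scheme. A {\em flat family} $\caln$ over $X$ consists of a flat $\ox(W)$-object $\caln(W)$ for each affine open $W$, with compatible identifications $\caln(W') = \caln(W) \otimes_{\ox(W)} \ox(W')$ for $W' \subseteq W$. For $\calf \in \Mod X$ we put
$$ (\caln \otimes_X \calf)(W) = \caln(W) \otimes_{\ox(W)} \calf(W). $$
If $\calf$ is supported at a single closed point $x$, this $Y$-module is the same for all $W$ containing $x$, and we denote it simply by $\caln \otimes_X \calf$. The {\em fibre} at $x$ is $\caln_x = \caln \otimes_X k(x)$. A family over a curve is {\em base point free} if no simple $Y$-module is a quotient of $\caln_x$ for generic $x$.

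\section{Hypotheses on the surface} \label{shyp}

In this section, we list what we need from the definition of a non-commutative smooth proper surface [CN, section~3]. Such a surface is a quasi-scheme $Y$, generated by noetherian objects, with a distinguished object $\oy \in \mo Y$. We write $H^i = \Ext^i(\oy,-)$. Only the following four properties will be used, so the reader may take them as the definition.

\vspace{2mm}\noindent
{\em 1. Smoothness and properness.} For $N,N' \in \mo Y$, the spaces $\Ext^i(N,N')$ are finite dimensional and vanish for $i>2$. In particular, $\Ext^2(N,-)$ is right exact on $\mo Y$. Following [MS], we put
$$ N.N' = -\dim \Hom(N,N') + \dim \Ext^1(N,N') - \dim \Ext^2(N,N'). $$

\noindent
{\em 2. Serre duality.} There is an auto-equivalence $-\otimes \w_Y$ of $\mo Y$ with $\Ext^i(N,N') \simeq \Ext^{2-i}(N',N \otimes \w_Y)^*$.

\vspace{2mm}\noindent
{\em 3. Dimension.} Each non-zero $N \in \mo Y$ has a dimension in $\{0,1,2\}$, and $\dim 0 = -\infty$. We have $\dim N = \max\{\dim N', \dim N/N'\}$ for $N' \leq N$, and $\dim N \otimes \w_Y = \dim N$.

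\vspace{2mm}\noindent
{\em 4. Hilbert scheme.} The functor sending a commutative $k$-algebra $R$ of finite type to the set of flat quotients of the $R$-object $\oy \otimes_k R$ is represented by a scheme $\Hilb \oy$. This scheme is separated, locally of finite type, and a countable union of projective subschemes.

\vspace{2mm}
We give irreducible components of $\Hilb \oy$ their reduced structure. They are projective, because the generic point of a component lies in one of the projective subschemes, and these are closed by separatedness.

\begin{defn}
A {\em curve} is a non-zero quotient $M$ of $\oy$ all of whose non-zero submodules have dimension one. It is {\em rational} if $H^0(M) \simeq k$ and $H^1(M) = 0$, and {\em $K$-non-effective} if $H^0(M \otimes \w_Y) = 0$. It is {\em 1-critical} if $\dim M/N \leq 0$ for all non-zero $N \leq M$. Its {\em self-intersection} is $M^2 = M.M$.
\end{defn}

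\section{Fourier-Mukai transforms over a curve} \label{sfm}

In this section, $Y$ is any quasi-scheme and $X$ is an integral projective curve. We define $\pi_*$ by \v{C}ech cohomology, as in [CN, section~7], and prove the one vanishing result we need.

Fix distinct smooth closed points $p,q \in X$. Both are ample divisors, so $U = X - p$ and $V = X - q$ form an affine cover. Given a flat family $\caln$ and $\calf \in \Mod X$, we define the $Y$-modules $\pi_*(\caln \otimes_X \calf)$ and $R^1\pi_*(\caln \otimes_X \calf)$ to be the kernel and cokernel of the \v{C}ech differential
$$ (\caln \otimes_X \calf)(U) \oplus (\caln \otimes_X \calf)(V) \lm (\caln \otimes_X \calf)(U \cap V). $$
Three properties can be read off from this complex.
\begin{itemize}
\item[a)] Both functors commute with direct limits, and hence direct sums, in $\calf$. A short exact sequence of sheaves, or of flat families, gives a six term exact sequence. This follows from flatness, lemma~\ref{lflat}i) and the snake lemma.
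\item[b)] Let $W$ be $U$ or $V$, and suppose $\calf$ is the direct image of a quasi-coherent sheaf on $W$. Then $\pi_*(\caln \otimes_X \calf) = (\caln \otimes_X \calf)(W)$ and $R^1\pi_*(\caln \otimes_X \calf) = 0$, since the differential is an isomorphism on the other summand. This applies in particular when $\calf$ is supported at a single closed point.
\item[c)] For a constant family $\caln = E \otimes_k \ox$, we have $\pi_*(\caln \otimes_X \calf) = E \otimes_k H^0(X,\calf)$.
\end{itemize}

Write $\caln(D)$ for $\caln \otimes_X \ox(D)$, and fix a uniformising parameter $t$ at $p$. Multiplication by $t^n$ identifies $\ox(np)/\ox((n-1)p)$ with $k(p)$. For every $n \in \mathbb{Z}$, properties a) and b) then give an exact sequence
\begin{equation} \label{esix}
\begin{split}
0 \lm \pi_*\caln((n-1)p) &\lm \pi_*\caln(np) \xrightarrow{\ r_n\ } \caln_p \\
&\lm R^1\pi_*\caln((n-1)p) \lm R^1\pi_*\caln(np) \lm 0.
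\end{split}
\end{equation}

\begin{prop} \label{pvan}
If the fibre $\caln_p$ is noetherian, then $R^1\pi_*\caln(np) = 0$ for $n \gg 0$.
\end{prop}
\textbf{Proof.} Evaluation at $p$ induces maps $\pi_*\caln(mq) \lm \caln_p$. The union of the sheaves $\ox(mq)$ is the direct image of $\calo_V$, so by a) and b) the direct limit of these maps is the surjection $\caln(V) \lm \caln_p$. As $\caln_p$ is noetherian, we may fix $m$ such that $\pi_*\caln(mq) \lm \caln_p$ is already surjective.

For $n \gg 0$, the line bundle $\ox(np-mq)$ has a section which does not vanish at $p$. The evaluation map $\ox(mq) \lm k(p)$ then factors through $\ox(np) \lm k(p)$, so $r_n$ is surjective. By (\ref{esix}), the maps in the direct system $\{R^1\pi_*\caln(np)\}_n$ are therefore isomorphisms for $n \gg 0$. The limit of this system is zero by a) and b), because the union of the $\ox(np)$ is the direct image of $\calo_U$. \done

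\section{Deformations of a rational curve} \label{scurves}

In this section, we prove theorem~\ref{tmain}i). To begin with, $Y$ may be any quasi-scheme; we return to surfaces after the first lemma.

Fix an exact sequence of $Y$-modules
\begin{equation} \label{equot}
0 \lm G \lm E \lm M \lm 0
\end{equation}
and put $\cale = E \otimes_k k[t]$. A {\em deformation over $R_n$} is a flat quotient of $E \otimes_k R_n$ which reduces to $E \lm M$ modulo $t$. We write it as $\cale/G_n$, where $G_n$ is a $t$-stable submodule containing $t^n\cale$.

\begin{lemma} \label{llift}
\begin{enumerate}
\item A deformation $\cale/G_n$ over $R_n$ determines an exact sequence of $Y$-modules
$$ 0 \lm M \lm G_n/tG_n \lm G \lm 0 $$
whose splittings correspond bijectively to the lifts of the deformation to $R_{n+1}$.
\item Deformations $M_2$ over $R_2$ correspond bijectively to maps $\phi \in \Hom(G,M)$, and substituting $\lambda t$ for $t$ multiplies $\phi$ by $\lambda \in k$. The extension $0 \lm M \xrightarrow{\,t\,} M_2 \lm M \lm 0$ is the push-out of (\ref{equot}) along $\phi$.
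\end{enumerate}
\end{lemma}
\textbf{Proof.} Let $J \leq \cale$ be $t$-stable and contain $t^n\cale$. Multiplication by $t$ is injective on $\cale$. It therefore identifies the kernel of $t$ on $\cale/J$ with $(J \cap t\cale)/tJ$, and $t^{n-1}(\cale/J)$ with $(tJ + t^n\cale)/tJ$. By lemma~\ref{lflat}ii), $\cale/J$ is flat over $R_n$ if and only if
\begin{equation} \label{eflat}
J \cap t\cale = tJ + t^n\cale .
\end{equation}
For $J = G_n$, the same lemma gives $(G_n \cap t\cale)/tG_n \simeq M$. Reduction modulo $t$ maps $G_n$ onto $G$ with kernel $G_n \cap t\cale$, so we obtain the sequence in i).

A lift is given by a $t$-stable $J \supseteq t^{n+1}\cale$ which has $J + t^n\cale = G_n$ and satisfies (\ref{eflat}) with $n+1$ in place of $n$. These two equations may be rewritten as
$$ J + t^n\cale = G_n, \qquad J \cap t\cale = tG_n .$$
Any $Y$-submodule $J$ satisfying them lies between $tG_n$ and $G_n$, so it is automatically $t$-stable and contains $t^{n+1}\cale$. In view of (\ref{eflat}) for $G_n$, the equations say exactly that $J/tG_n$ is a complement to $M$ in $G_n/tG_n$. This proves i).

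When $n=1$, the inclusion $G_1/tG_1 \leq \cale/tG_1$ is $G \oplus M \leq E \oplus M$, where the second summand is the coefficient of $t$. The complements to $M$ are the images of the maps $(1,-\phi): G \lm G \oplus M$. The corresponding $M_2$ is the cokernel of $(1,-\phi):G \lm E \oplus M$, and ii) follows. \done

For the rest of the section, $Y$ is a non-commutative smooth proper surface, $E = \oy$, and $M = \oy/G$ is a $K$-non-effective rational curve with $M^2=0$.

\begin{prop} \label{pext}
\begin{enumerate}
\item If $N$ is a quotient of a finite direct sum of copies of $\oy$, then $\Ext^2(M,N) = 0$.
\item The connecting map $\partial:\Hom(G,M) \lm \Ext^1(M,M)$ is an isomorphism of one-dimensional spaces, and $\Ext^1(G,M) = 0$.
\end{enumerate}
\end{prop}
\textbf{Proof.} Serre duality gives $\Ext^2(M,\oy) \simeq H^0(M \otimes \w_Y)^* = 0$, and $\Ext^2(M,-)$ is right exact. This proves i), so in particular $\Ext^2(M,M) = 0$. Now consider the exact sequence
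\begin{multline*}
0 \lm \Hom(M,M) \lm H^0(M) \lm \Hom(G,M) \xrightarrow{\ \partial\ } \Ext^1(M,M) \\
\lm H^1(M) \lm \Ext^1(G,M) \lm \Ext^2(M,M) = 0.
\end{multline*}
Since $H^0(M) \simeq k$ and $H^1(M) = 0$, it shows that $\Hom(M,M) = k$, that $\partial$ is bijective and that $\Ext^1(G,M) = 0$. Finally, $M^2=0$ gives $\dim \Ext^1(M,M) = 1$. \done

\begin{cor} \label{ccurve}
The scheme $\Hilb \oy$ is smooth of dimension one at the point $p$ defined by $M$, so its component $X$ through $p$ is an integral projective curve. If $\calm$ is the universal quotient over $X$, then the extension
\begin{equation} \label{eself}
0 \lm M \lm \calm \otimes_X \calo_{2p} \lm M \lm 0
\end{equation}
does not split in $\Mod Y$.
\end{cor}
\textbf{Proof.} Let $A$ be the local ring of $\Hilb \oy$ at $p$. By lemma~\ref{llift}ii) and proposition~\ref{pext}, its tangent space is a line. Choose a non-zero tangent vector $A \lm R_2$. As $\Ext^1(G,M) = 0$, lemma~\ref{llift}i) lifts it to a homomorphism $A \lm R_n$ for every $n \geq 2$. These are surjective, since they are so modulo $t^2$. Thus the noetherian local ring $A$ has embedding dimension one and infinite length, so it is a discrete valuation ring.

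The subscheme $2p \simeq \spec R_2$ of $X$ is a non-zero tangent vector, so it corresponds to some $\phi \neq 0$. The class of (\ref{eself}) is then $\partial \phi \neq 0$. \done

\section{The contraction} \label{scon}

In this section, $Y$ and $M$ satisfy all the hypotheses of theorem~\ref{tmain}, and we complete its proof. Criticality and the condition on points are used only in the first lemma.

\begin{lemma} \label{lquot}
Every non-zero quotient $Q$ of $M$ has $\Ext^1(M,Q) \neq 0$.
\end{lemma}
\textbf{Proof.} Proposition~\ref{pext} deals with $Q=M$. Any other $Q$ is zero-dimensional, since $M$ is 1-critical. Being noetherian, $Q$ has a simple quotient $P = Q/Q'$, and by hypothesis
$$ \dim \Ext^1(M,P) \geq M.P + \dim \Hom(M,P) > 0 .$$
Like $M$, the module $M \otimes \w_Y$ has no zero-dimensional submodule. Hence $\Ext^2(M,Q') \simeq \Hom(Q',M \otimes \w_Y)^* = 0$, so $\Ext^1(M,Q)$ maps onto $\Ext^1(M,P)$. \done

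It follows that surjectivity of a map to $M$ can be tested on $\Ext^1$.

\begin{lemma} \label{lkey}
Let $r:F \lm M$ be a morphism in $\mo Y$. Suppose that $\Ext^2(M,F) = 0$ and that $r_*:\Ext^1(M,F) \lm \Ext^1(M,M)$ is non-zero. Then $r$ is surjective and $\Ext^2(M,\ker r) = 0$.
\end{lemma}
\textbf{Proof.} The map $r_*$ is surjective because its target is one-dimensional. Let $I$ be the image of $r$, and consider the exact sequence
$$ \Ext^1(M,I) \lm \Ext^1(M,M) \lm \Ext^1(M,M/I) \lm \Ext^2(M,I). $$
The first map is surjective since $r_*$ factors through it. The last term vanishes since $I$ is a quotient of $F$. Thus $\Ext^1(M,M/I) = 0$, and $I=M$ by lemma~\ref{lquot}. The second claim now follows from the exact sequence
$$ \Ext^1(M,F) \xrightarrow{\ r_*\ } \Ext^1(M,M) \lm \Ext^2(M,\ker r) \lm \Ext^2(M,F) = 0 $$
and the surjectivity of $r_*$. \done

Let $X,p,\calm$ be as in corollary~\ref{ccurve}. Put $f^* = \pi_*(\calm \otimes_X -)$ and $F_n = f^*\ox(np)$. Taking $\caln = \calm$ in (\ref{esix}) gives maps $r_n:F_n \lm M$ with kernel $F_{n-1}$.

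\begin{prop} \label{pdescent}
For every $n \in \mathbb{Z}$, the module $F_n$ is noetherian, $\Ext^2(M,F_n) = 0$ and $R^1\pi_*\calm(np) = 0$.
\end{prop}
\textbf{Proof.} We use descending induction on $n$. By lemma~\ref{lflat}i), the kernel $\calg$ of $\oy \otimes_k \ox \lm \calm$ is a flat family whose fibre at $p$ is the noetherian module $G$. For $n \gg 0$, proposition~\ref{pvan} shows that $R^1\pi_*\calm(np)$ and $R^1\pi_*\calg(np)$ both vanish. The exact sequence
$$ \oy \otimes_k H^0(X,\ox(np)) \lm F_n \lm R^1\pi_*\calg(np) = 0 $$
then shows that $F_n$ is noetherian and, by proposition~\ref{pext}i), that $\Ext^2(M,F_n) = 0$.

Suppose now that the three assertions hold for $n$. Multiplication by $t^{n+1}$ gives a map $\ox((n+1)p) \lm \calo_{2p}$ which sends $\ox(np)$ to $t\calo_{2p} \simeq k(p)$. Applying $f^*$, we obtain a commutative diagram
$$\begin{CD}
0 @>>> F_n @>>> F_{n+1} @>{r_{n+1}}>> M @>>> 0 \\
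@. @V{r_n}VV @VVV @| @. \\
0 @>>> M @>>> \calm \otimes_X \calo_{2p} @>>> M @>>> 0
\end{CD}$$
The top row is exact because $R^1\pi_*\calm(np) = 0$. The diagram says that $(r_n)_*$ sends its class to that of the bottom row, which is the non-split extension (\ref{eself}). Lemma~\ref{lkey} therefore applies: $r_n$ is surjective and $\Ext^2(M,F_{n-1}) = 0$. Surjectivity of $r_n$ and (\ref{esix}) give $R^1\pi_*\calm((n-1)p) \simeq R^1\pi_*\calm(np) = 0$. Lastly, $F_{n-1}$ is noetherian as it is a submodule of $F_n$. \done

\noindent
\textbf{Proof of theorem~\ref{tmain}.} Part i) is contained in corollary~\ref{ccurve}.

We prove ii). Since $p$ is ample, every $\calf \in \Mod X$ is a quotient of a direct sum of sheaves $\ox(np)$, and the sum can be taken finite if $\calf$ is coherent. The functor $R^1\pi_*(\calm \otimes_X -)$ is right exact and commutes with direct sums, so it vanishes identically by proposition~\ref{pdescent}. Hence $f^*$ is exact. If $\calf$ is coherent, then $f^*\calf$ is a quotient of a finite direct sum of modules $F_n$, so it is noetherian. Being exact and compatible with direct sums, $f^*$ preserves all colimits. Any colimit preserving functor between Grothendieck categories has a right adjoint [KS, proposition~8.3.27], so $f_*$ exists. The formula $f^*k(x) = \calm_x$ is property b) of section~\ref{sfm}.

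For iii), let $x_1,\ldots,x_s$ be distinct closed points. The exact functor $f^*$ turns the surjection $\ox \lm \bigoplus_i k(x_i)$ into a surjection $F_0 \lm \bigoplus_i \calm_{x_i}$. Thus $\bigoplus_i \Hom(\calm_{x_i},N)$ embeds in $\Hom(F_0,N)$. The number of closed points $x$ with $\Hom(\calm_x,N) \neq 0$ is therefore at most $\dim \Hom(F_0,N)$, which is finite. \done

\noindent
\textbf{Remark:} In [CN, theorem~10.2], other families through $M$ are also allowed. These reduce to the universal one. Let $\calm'$ be a non-constant flat family of quotients of $\oy$ over an integral projective curve $X'$, having $M$ as a fibre. Its classifying map has irreducible image containing $p$, so it is a finite morphism $g:X' \lm X$. Hence $\calm'$ inherits base point freedom from $\calm$. Computed on the affine cover $g^{-1}U, g^{-1}V$, its Fourier-Mukai transform is $f^*g_*$, which is again exact and preserves colimits and noetherian objects.

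\vspace{5mm}

\textbf{\large References}

\begin{itemize}
\item[{[A]}] M. Artin, ``Some problems on three-dimensional graded domains'', in Representation theory and algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{238}, Cambridge Univ. Press (1997), p.1--19
\item[{[AZ01]}] M. Artin, J. J. Zhang, ``Abstract Hilbert schemes'', Algebr. Represent. Theory \textbf{4} (2001), p.305--394
\item[{[CC]}] D. Chan, K. Chan, ``Rational curves and ruled orders on surfaces'', arXiv:1106.6086
\item[{[CN]}] D. Chan, A. Nyman, ``Non-commutative Mori contractions and $\mathbb{P}^1$-bundles'', Adv. Math. \textbf{245} (2013), p.327--381. Numbering refers to arXiv:0904.1717.
\item[{[FGA]}] B. Fantechi, L. G\"ottsche, L. Illusie, S. Kleiman, N. Nitsure, A. Vistoli, ``Fundamental algebraic geometry: Grothendieck's FGA explained'', Math. Surveys Monogr. \textbf{123}, Amer. Math. Soc. (2005)
\item[{[KM]}] J. Koll\'ar, S. Mori, ``Birational geometry of algebraic varieties'', Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press (1998)
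\item[{[KS]}] M. Kashiwara, P. Schapira, ``Categories and sheaves'', Grundlehren Math. Wiss. \textbf{332}, Springer (2006)
\item[{[MS]}] I. Mori, S. P. Smith, ``B\'ezout's theorem for non-commutative projective spaces'', J. Pure Appl. Algebra \textbf{157} (2001), p.279--299
\end{itemize}

\end{document}
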